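\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[On the Conley conjecture for contactomorphisms]
{On the Conley conjecture for translated chains and iterated translated points of contactomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Periodic points of Hamiltonian diffeomorphisms have two contact analogues: the \textit{iterated translated points} of Sandon and the \textit{periodic flat translated chains} of Mazzucchelli and Sandon. We prove versions of the Conley conjecture for both on closed manifolds, with no non-degeneracy or positivity assumption. Every finite sequence of contactomorphisms contact isotopic to the identity has infinitely many periodic flat translated chains on real projective and lens spaces, on prequantizations of symplectically aspherical manifolds, and on prequantizations bounding a Liouville domain with non-zero symplectic homology. In particular, the rotations of $\C P^{n-1}$ have no contact counterpart. We also show that every contactomorphism contact isotopic to the identity has infinitely many iterated translated points, on lens spaces for the standard contact form and in the aspherical case for every contact form.
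\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A Hamiltonian diffeomorphism of a closed symplectically aspherical manifold has infinitely many periodic points. This is the Conley conjecture. It was proved by Salamon and Zehnder \cite{SZ} under a non-degeneracy assumption, and without it by Hingston \cite{Hi} for tori and by Ginzburg \cite{G} in general. It fails on $\C P^{n-1}$, where an irrational rotation has only $n$ periodic points. There one has instead the Hofer--Zehnder conjecture, according to which an excess of fixed points forces infinitely many periodic points.

Let now $(M,\xi=\ker\alpha)$ be a contact manifold, with Reeb flow $R^\alpha_t$. All our contactomorphisms are contact isotopic to the identity. The \textit{conformal factor} of $\phi$ is the function $g$ with $\phi^*\alpha=e^g\alpha$, and a \textit{discriminant point} is a fixed point at which $g$ vanishes. The following notions come from \cite{S} and \cite{MS}; see also \cite{FSZ}.

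\begin{defi}
Let $(\phi_0,\dots,\phi_{k-1})$ be a sequence of contactomorphisms with conformal factors $g_i$. A \textbf{flat translated chain} is a tuple $(p_0,\dots,p_{k-1})$ of points of $M$ such that, for some real numbers $t_i$,
$$g_i(p_i)=0\quad\text{and}\quad p_{i+1}=R^\alpha_{t_i}\big(\phi_i(p_i)\big)\qquad\text{for all } i\in\Z/k\Z.$$
A flat translated chain of the sequence repeated $l$ times is called \textbf{periodic}, of period $l$. Two periodic chains are \textbf{geometrically distinct} if they are not related by repetition and by cyclic permutation of the blocks of length $k$. For $k=1$ a flat translated chain is called a \textbf{translated point}. The translated points of the powers $\phi^l$, $l\geq1$, are the \textbf{iterated translated points} of $\phi$.
\end{defi}

For compactly supported contactomorphisms of $\R^{2n+1}$ and $\R^{2n}\times S^1$, Sandon \cite{S} found infinitely many non-trivial iterated translated points under a positivity assumption. Mazzucchelli and Sandon \cite{MS} found infinitely many non-trivial periodic flat translated chains without that assumption. For closed manifolds these articles raise two problems.

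\medskip\noindent
\textbf{PROBLEM A} (\cite{MS}): Do analogues of the Conley and Hofer--Zehnder conjectures hold for periodic flat translated chains? What happens, in particular, on real projective and lens spaces?

\medskip\noindent
\textbf{PROBLEM B} (\cite[Problem 2]{S}): Must the set of iterated translated points be infinite?

\medskip
Some hypothesis on $M$ is necessary. Cant \cite{Ca} constructed contactomorphisms of the standard sphere for which no Reeb orbit meets both $\{g=0\}$ and its image, and the same holds for all their powers. They have no iterated translated points and no flat translated chains. On the other hand, translated points always exist on lens spaces \cite{S2,GKPS}, on hypertight manifolds \cite{AFM,MN}, and on boundaries of Liouville domains with non-zero Rabinowitz Floer homology \cite{AM}. The closest earlier work on Problem A is by Gironella and Zhang \cite{GZ}. On prequantizations satisfying weak exactness or monotonicity conditions, they give lower bounds, exponential in $k$, for the number of flat translated chains when all of these are \textit{non-degenerate}. Such bounds say nothing about the degenerate case, where many generators may come from a single chain.

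A \textit{prequantization} is a closed connected contact manifold $(M,\alpha_0)$ whose Reeb flow $R_t$ is a free action of $\R/\Z$. We denote by $(B,\omega)$ the symplectic quotient. Our main result is the following.

\begin{thm}\label{main}
Let $(M,\alpha_0)$ be a prequantization of one of the following types.
\begin{enumerate}
\item[(a)] $M$ is the lens space $S^{2n-1}/\Z_m$ with its standard form, where $m,n\geq2$ and $\Z_m$ acts by scalars.
\item[(b)] $\omega$ vanishes on $\pi_2(B)$.
\item[(c)] $M$ bounds a Liouville domain whose symplectic homology over $\F_2$ is non-zero.
\end{enumerate}
Then every finite sequence of contactomorphisms of $M$ has infinitely many geometrically distinct periodic flat translated chains with respect to $\alpha_0$. In case \textup{(b)}, every sequence of length $k$ has at least $k+1$ flat translated chains.
\end{thm}

Case (c) includes the unit cotangent bundles of all Zoll manifolds. Case (a) shows that on $\R P^{2n-1}$ the conclusion of the Hofer--Zehnder conjecture holds with no hypothesis at all, although the Conley conjecture fails on the base. In case (b), a sequence with finitely many flat translated chains has, for every large prime $l$, a chain of period $l$ that is not a repetition. Our second result concerns Problem B.

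\begin{thm}\label{main2}
Every contactomorphism of $M$ has infinitely many iterated translated points, in case \textup{(a)} with respect to $\alpha_0$ and in case \textup{(b)} with respect to every contact form for $\ker\alpha_0$.
\end{thm}

We do not know whether Theorem \ref{main2} holds in case (c), or for arbitrary forms in case (a).

The proof of Theorem \ref{main} does not follow the Hamiltonian one, and uses no iteration theory for indices or local homology. As in \cite{MS}, chains of length $k$ are the critical points of a problem that depends on a parameter in a torus $\T^{k-1}$. Passing to the universal cover of this torus gives filtered homology groups with an action of $\Z^{k-1}$. Since $R_1=\id$, a full turn of the Reeb flow can be slid through an isotopy from the identity to $\phi_i$. We deduce from this that the action of $\Z^{k-1}$ becomes trivial once the filtration level is raised by $1-\kappa$, where \textit{$\kappa>0$ does not change when the sequence is repeated}. If there were only finitely many periodic chains, the critical values of a suitable repetition would lie in small clusters around the integers, separated by more than $1-\kappa$. A Lusternik--Schnirelmann type inequality then shows that a cluster with fewer than $k$ critical values is homologically trivial. For $k$ large this applies to every cluster, which is impossible. Loops of transformations were used in a related way, to bound lengths of bars, by Shelukhin \cite{She}.

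In Section \ref{prelim} we construct the homology groups. Theorems \ref{main} and \ref{main2} are proved in Sections \ref{chains} and \ref{points}.

\section{Generating functions and Floer homology for families of contact isotopies}\label{prelim}

Let $M$ be as in Theorem \ref{main}. The class $z\in\pi_1(M)$ of a Reeb orbit is central. In case (b) it has infinite order, by the homotopy exact sequence. A loop in $M$ is \textit{admissible} if it is contractible in case (a), and if it lies in the class $z^j$ in case (b), where $j\geq2$ is a fixed integer. In case (c) every loop is admissible. Let $\F=\F_p$ with $p\mid m$ in case (a), and $\F=\F_2$ otherwise. For $d\geq0$ put
$$\T=\R^d/\Z^d,\qquad S=\F[z_1^{\pm1},\dots,z_d^{\pm1}].$$

A \textit{family} $\Psi$ consists of contact isotopies $\{\psi_{\theta,t}\}_{t\in[0,1]}$ starting at the identity and depending smoothly on $\theta\in\T$. We write $\psi_\theta=\psi_{\theta,1}$. A pair $(q,\theta)$ is a \textit{critical point} of $\Psi$ if $q$ is a discriminant point of $\psi_\theta$, the loop $t\mapsto\psi_{\theta,t}(q)$ is admissible, and $\alpha_0\big(\partial_{\theta_i}\psi_\theta(q)\big)=0$ for $i=1,\dots,d$. A family without critical points is \textit{regular}. A piecewise smooth path of families $\{\Psi^\tau\}$ is a \textit{positive deformation} if $\alpha_0(\partial_\tau\psi^\tau_\theta)>0$ everywhere.

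For $e\in\R^d$ we denote by $T_e\Psi$ the family $\psi_{\theta+e,t}$. For $a\in\R$ we denote by $R_a\Psi$ the family obtained by following each isotopy of $\Psi$ with the Reeb flow for time $a$, with a fixed smooth parametrization. The family $R_a^\alpha\Psi$ is defined in the same way. The \textit{spectrum} of $\Psi$ is the set of $a$ for which $R_a\Psi$ is not regular.

\begin{prop}\label{package}
One can associate to each regular family an $S$-module $\HH(\Psi)$, which in case \textup{(b)} is an $S[z^{\pm1}]$-module, and to each positive deformation $D$ between regular families a linear map $D_*$, with the following properties. We write $V_a=\HH(R_a\Psi)$, and denote by $V_a\to V_{a'}$ the map obtained by increasing $a$.
\begin{enumerate}
\item[(i)] Concatenation of deformations corresponds to composition of maps.
\item[(ii)] There are isomorphisms $T_e:\HH(\Psi)\to\HH(T_e\Psi)$ with $T_{e+e'}=T_eT_{e'}$ and $T_{e_i}=z_i$ for the standard basis $e_i$. If $D^\lambda$, $\lambda\in[0,1]$, is a homotopy of positive deformations from $\Psi$ to $T_{\lambda e}\Psi'$, then $D^1_*=T_eD^0_*$. In particular $D_*$ is invariant under homotopies with fixed ends.
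\item[(iii)] Let $a_0<a_1$ be outside the spectrum. Suppose that the families $R_a\Psi$, $a\in[a_0,a_1]$, have finitely many critical points in total, occurring at $N$ values of $a$. Then there is an exact triangle $V_{a_0}\to V_{a_1}\to H(C)\to V_{a_0}$, where $C$ is a differential module with a filtration $0=C_0\subset\dots\subset C_N=C$ such that each $H(C_l/C_{l-1})$ is free.
\item[(iv)] For $a_0\ll0\ll a_1$ the map $V_{a_0}\to V_{a_1}$ is not surjective.
\end{enumerate}
In case \textup{(b)}, properties \textup{(iii)} and \textup{(iv)} also hold with $R^\alpha$ in place of $R$, for any contact form $\alpha$. Moreover, in that case:
\begin{enumerate}
\item[(v)] If the spectrum is bounded, then $V_a=0$ for $a\ll0$, and $z,z_1,\dots,z_d$ act trivially on $V_a$ for $a\gg0$.
\item[(vi)] If $d=0$ and $0,1$ are outside the spectrum, then $1-z$ annihilates the map $V_0\to V_1$.
\end{enumerate}
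\end{prop}

In case (a) the modules depend on an auxiliary integer $\nu$. Each of our arguments involves only a compact set of families, and $\nu$ is taken large with respect to it. The thresholds in (iv) do not depend on $\nu$.

The rest of this section proves the proposition. We write $U_a$ for $V_a$ when $\Psi$ is the constant family $\psi_{\theta,t}=\id$. In each case we first prove (i)--(iii) and the following statement.
\begin{itemize}
\item[$(*)$] There are $b<b'$ such that, for all $a>b'$, the image of $U_{b'}$ in $U_a$ is not contained in the image of $U_b$.
\end{itemize}

\subsection*{Lens spaces}
We use conical generating functions as in \cite{Giv,GKPS}, with the composition formula of \cite{Al,FSZ}. A contact isotopy of $M$ lifts to a Hamiltonian isotopy of $\C^n\setminus0$ that commutes with $\Z_m$ and with dilations. Cut it at the times $l/\nu$, with $\nu$ odd and large, into $\mathcal C^1$-small steps $\Phi_1,\dots,\Phi_\nu$. Each step has a $\Z_m$-invariant generating function $F_l$, homogeneous of degree $2$ and with Lipschitz gradient, defined by
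$$\nabla F_l\Big(\frac{w+\Phi_lw}{2}\Big)=\mathbf i\,(w-\Phi_lw),\qquad \mathbf i=\sqrt{-1}.$$
With cyclic indices, put
$$F(v_1,\dots,v_\nu)=\sum_l F_l\Big(\frac{v_l+v_{l+1}}2\Big)+\frac12\langle v_l,\mathbf iv_{l+1}\rangle .$$
Since $\nu$ is odd, the relations $w_l+\Phi_lw_l=v_l+v_{l+1}$ define new coordinates $w_l$, and $\nabla_{v_l}F=\mathbf i(w_l-\Phi_{l-1}w_{l-1})$. Regard $F$ as a function on the lens space $P=S^{2n\nu-1}/\Z_m$. Its critical points with value $0$ then correspond bijectively to the discriminant points with admissible loop. If the isotopy depends on a parameter, the Hamilton--Jacobi equation shows that the derivative of $F$ in the parameter at such a point is a positive multiple of $\alpha_0$ evaluated on the derivative of the time-one map.

For a family $\Psi$ let $X(\Psi)=\{F\geq0\}\subset P\times\T$. We define $\HH(\Psi)$ as the homology over $\F$ of the preimage of $X(\Psi)$ in $P\times\R^d$. The map $T_e$ is induced by $\theta\mapsto\theta-e$.

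Along a positive deformation, at each zero of $F$ either the differential along $P$ is non-zero or $\partial_\tau F>0$. A partition of unity therefore gives a smooth vector field $Y$, tangent to $P$, with $(\partial_\tau+Y)F>0$ on $\{F=0\}$. Its flow maps $X(\Psi^0)$ into $X(\Psi^1)$ and preserves $\theta$, and this defines $D_*$. Such fields form a convex set and exist with parameters, which proves (i) and (ii).

For (iii), apply this to $a\mapsto R_a\Psi$ on an interval slightly larger than $[a_0,a_1]$, and use the flow to straighten $\partial_a+Y$. Each line in the $a$-direction then crosses $\{F=0\}$ at most once, and transversally. So the sets $X(R_a\Psi)$ become the sublevel sets $\{f\leq a\}$ of a function $f$ on $P\times\T$. Near $f^{-1}[a_0,a_1]$ this function is $\mathcal C^1$, and its critical points at level $a$ are those of $R_a\Psi$. Filter the relative chain complex by regular sublevel sets. By deformation and excision \cite[Chapter I]{Ch}, the homology of each quotient is a sum of local homology groups of isolated critical points, tensored over $\F$ with $S$. Hence it is free.

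For the constant family, the function $F$ of $R_a\Psi$ is a Hermitian form. It is degenerate exactly for $a\in m\Z$, where it has a kernel of complex dimension $n$ on which $\partial_aF>0$. So $X(R_a\Psi)$ retracts onto the product of $\T$ with a lens subspace of $P$, whose dimension grows by $2n$ at each multiple of $m$. Lens subspaces inject in homology over $\F$, and our maps commute up to homotopy with the inclusions in $P\times\T$. This gives $(*)$ with $b=-\frac12$ and $b'=\frac12$.

\subsection*{Floer homology}
In cases (b) and (c) we combine the parametrized Floer homology of Bourgeois and Oancea \cite{BO,BO2} with contact Hamiltonians at infinity as in \cite{MU,CHK}. Transversality and gluing are as in \cite{BO,BO2}. We give the proof of the $\mathcal C^0$-estimates.

Let $W$ be the completion of the Liouville domain in case (c), and $W=(1,\infty)\times M$ in case (b). The Liouville form $\lambda$ equals $r\alpha_0$ on $(1,\infty)\times M$, and we extend $r$ to a positive function on $W$. Our convention is $\iota_{X_H}d\lambda=-dH$. Contact isotopies lift to flows of Hamiltonians that are homogeneous of degree $1$ in $r$. We reparametrize them so that the Hamiltonians are $1$-periodic in $t$ and vanish for $t\in[\frac34,1]$.

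A Hamiltonian $H_{\theta,t}$ on $W$ is \textit{adapted} to $\Psi$ if for large $r$ it generates the lift of $\Psi$. We use compatible almost complex structures $J$ that for large $r$ are independent of $\theta$, invariant under dilations, and satisfy $d\rho_t\circ J=-\lambda$ for some positive homogeneous function $\rho_t$. The space of these choices is contractible.

In case (b) we also impose conditions near $r=1$. Here $W$ is the complement of the zero section in the line bundle $L\to B$ associated to $M$, with $r=1+\pi|v|^2$, and $d\lambda$ extends to a symplectic form on $L$ that vanishes on $\pi_2(L)$. Near $r=1$ we require $H=\mu(t)\,r$ with $\int_0^1\mu\leq1$. We also require $J$ to be the sum of the complex structure of the fibres and the horizontal lift of a fixed compatible structure on $B$. There are no admissible periodic orbits in this region, since $j\geq2$.

On pairs formed by an admissible loop $x$ and a point $\theta\in\T$, consider the functional $\mathcal A(x,\theta)=\int x^*\lambda-\int H_{\theta,t}(x)\,dt$. For $u:\R\times S^1\to W$ and $\theta:\R\to\T$ the Floer equation is
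\begin{equation}\label{floer}
\partial_su-X_K+J(\partial_tu-X_H)=0,\qquad \dot\theta=-\int_0^1\nabla_\theta H(u)\,dt,
\end{equation}
with input at $s=+\infty$. For the differential, $K=0$ and the data do not depend on $s$. For continuation maps and their compositions, this is required only outside a set of values of $s$ of measure at most $2$, outside which $H$ is adapted to regular families. The function $K$ is homogeneous for large $r$, and in case (b) it vanishes near $r=1$. The energy satisfies
$$E=\iint|\partial_su-X_K|^2+\int|\dot\theta|^2=\mathcal A(+\infty)-\mathcal A(-\infty)+\iint\Theta(u),$$
where $\Theta=\partial_sH-\partial_tK-dK(X_H)$. So it is bounded whenever $\Theta$ is bounded above.

\begin{lemma}\label{compact}
Solutions of \eqref{floer} with bounded energy that connect critical points stay in a compact subset of $W$. The upper bound on $r$ persists, uniformly in large $\ell$, if the data are modified on $\{r\geq\ell\}$ with uniform dilation-invariant bounds on their derivatives and the input stays in a fixed compact set.
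\end{lemma}

\begin{proof}
Call $s$ \textit{good} if it is outside the exceptional set and $\|\partial_su(s,\cdot)\|_{L^2}^2+|\dot\theta(s)|^2\leq E$. Every interval of length $3$ contains a good value. We have $|\partial_t\sqrt r|\leq c(\sqrt r+|\partial_tu-X_H|)$. So if $r$ is large at one point of a good loop, it is comparably large along the whole loop.

Suppose there were good loops on which $r\to\infty$. Dilate them back to $r$ of order $1$. The $L^2$-norms of $\partial_tu-X_H$ and the integrals $\int\nabla_\theta H\,dt$ then tend to zero. A subsequence converges to an admissible closed orbit of the homogeneous Hamiltonian with $\int\nabla_\theta H\,dt=0$. Along such an orbit, $\int\partial_{\theta_i}H\,dt$ is a positive multiple of $\alpha_0(\partial_{\theta_i}\psi_\theta)$. We have found a critical point of a regular family, which is absurd. Hence $r$ is bounded on good loops.

By Gronwall's inequality, $n(s)=\|\sqrt{r}\circ u(s,\cdot)\|_{L^2}$ satisfies $n(s')\leq c(1+n(s))$ for $|s-s'|\leq3$. So $n$, and with it $\dot\theta$, is bounded. For the modified data, the dilation argument shows that good loops avoid a region $\{c\leq r\leq\ell/c\}$. The inequality for $n$ prevents them from jumping across this region, so the same bounds hold.

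Put $f=\rho_{s,t}\circ u$. Where $r$ is large, \eqref{floer} gives $\partial_sf=\lambda(\partial_tu)+A(u)$ and $\partial_tf=-\lambda(\partial_su)+A'(u)$. Here $A$, $A'$ and their derivatives in $s,t,\theta$ are $O(r)$, and their differentials on $W$ are $O(\sqrt r)$. Therefore
$$\Delta f\geq|\partial_su|^2-c\sqrt r\,|\partial_su|-cr\geq-c'f .$$
The mean value inequality and the bound on $n$ now bound $f$ from above, as in \cite{FH}.

It remains to exclude, in case (b), a sequence of solutions $u_\nu$ approaching the zero section of $L$. Translate in $s$ so that the fibre norm $|u_\nu|$ attains its minimum at $(0,t_\nu)$. There are no holomorphic spheres in $L$, so a subsequence converges in $\mathcal C^\infty_{loc}$. Near the zero section, the projection of $u_\nu$ to $B$ is holomorphic, and $u_\nu$ is a nowhere vanishing solution of the linear equation $\nabla_su+\mathbf i\nabla_tu+2\pi\mu u=0$. By the similarity principle and Hurwitz's theorem, the limit lies entirely in $B$. It is a holomorphic cylinder of finite area, hence a constant.

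Trivialize $L$ near this constant. The fibre component $f_\nu$ of $u_\nu$ has winding number $j$, because $z$ has infinite order. The functions $f_\nu(0,t_\nu)/f_\nu$ are bounded by $1$. So they subconverge to a nowhere vanishing solution $w$ of $\partial_sw+\mathbf i\partial_tw=2\pi\mu w$ on $\R\times S^1$, with $|w|\leq1$ and winding number $-j$. Then
$$\frac{d}{ds}\int_0^1\log|w|\,dt=2\pi\Big(\int_0^1\mu\,dt-j\Big)\leq-2\pi,$$
which contradicts $|w|\leq1$ as $s\to-\infty$.
\end{proof}

Let $\Lambda=\F[\pi_1(M)\times\Z^d]$ in case (b) and $\Lambda=S$ in case (c). In case (b) the ring $\Lambda$ is free over its central subring $S[z^{\pm1}]$. We define $\HH(\Psi)$ as the Floer homology of generic adapted data, with local coefficients $\Lambda$ pulled back by $(x,\theta)\mapsto(x(0),\theta)$. Continuation with $K=0$ shows that it does not depend on the data.

Given a positive deformation, let $\tau(s)$ decrease from $1$ to $0$. For large $r$, let $H$ and $K$ generate the lift of $\psi^{\tau(s)}_{\theta,t}$ in the $t$- and $s$-directions. Then $\Theta=0$, and $K\leq0$ for $t\geq\frac34$. Multiplying $K$ by a cut-off function of $t$ that decreases from $1$ to $0$ on $[\frac34,1]$ makes it periodic and gives $\Theta\leq0$ for large $r$. Counting solutions of \eqref{floer} defines $D_*$. The maps $T_e$ come from translating the data in $\theta$. Properties (i) and (ii) follow by gluing and by the usual homotopy of homotopies, in which the data at the output are translated by $\lambda e$. If the Hamiltonians increase pointwise along the deformation we may take $K=0$, because $\Theta$ is affine in $K$.

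We prove (iii) for an arbitrary form $\alpha$. Let $\rho$ be the homogeneous Hamiltonian of $R^\alpha$, and let $H$ be adapted to $R^\alpha_{a_0}\Psi$. During the Reeb part of the isotopy we have $H=a_0\beta(t)\rho$ for large $r$, where $\beta\geq0$ and $\int\beta=1$. Choose a function $h$ that vanishes on $[0,1]$, has $h''>0$ on $(1,2)$ and has slope $a_1-a_0$ on $[2,\infty)$. Then
$$G=H+\beta(t)\,\ell\, h(\rho/\ell)$$
is adapted to $R^\alpha_{a_1}\Psi$. For large $\ell$, its critical points are those of $H$ together with one new point for each critical point of $R^\alpha_a\Psi$, $a_0<a<a_1$. During the Reeb part the new point lies at $\rho=\ell y$, where $h'(y)=a-a_0$. Up to a constant its action is $\ell\,(yh'(y)-h(y))$, which is large and strictly increasing in $a$.

By the second part of Lemma \ref{compact}, the old points form a subcomplex equal to the complex of $H$, and the continuation map is its inclusion. Let $C$ be the quotient, filtered by action. After a small perturbation, the trajectories within one step of the filtration have small energy. They therefore stay near a single isolated critical point, as in the definition of local Floer homology \cite{G}. The local system is trivial there, so the homology of each step is free over $\Lambda$.

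We now verify $(*)$. In case (c), with Liouville domain $X$, the module $U_a$ is the usual Floer homology of slope $a$. We have $U_{-1/2}=H^*(X,\partial X)$ and $U_{1/2}=H^*(X)$, and $U_{1/2}\to\varinjlim U_a=SH^*(X)$ is a unital ring map \cite{Ri}. The image of $U_{-1/2}$ consists of nilpotent elements, so it does not contain the unit.

In case (b), use $H=\beta(t)h(r)$ with $h'$ moving monotonically from $0$ to $a$. For $a<j$ there are no admissible orbits. For $a>j$ they form one Morse--Bott manifold $M\times\T$. By \cite{Po},
\begin{equation}\label{U}
U_a=0\ \text{ for }a<j,\qquad U_a=H_*(M\times\T;\Lambda)=H_*(\widetilde M;\F)\neq0\ \text{ for }a>j .
\end{equation}
By (iii) the maps between the latter groups are isomorphisms, so $(*)$ holds. The elements $z$ and $z_i$ act trivially on them, being deck transformations homotopic to the identity. Statement $(*)$ also holds for $R^\alpha$, with $b=0$ and $b'$ large. Indeed, interpolating the Hamiltonians linearly, the map $U^\alpha_{b'}\to U^\alpha_a$ is a factor of an isomorphism $U_{j+1}\to U_{a'}$, and so it is non-zero.

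\subsection*{Proof of (iv) and (v)}
Let $\Psi^\epsilon$ be the family $\psi_{\theta,\epsilon t}$, for $\epsilon\in[0,1]$. There is $c>0$ such that $a\mapsto R_a\Psi^{\epsilon(a)}$ is positive whenever $|\epsilon'|\leq1/c$. Such functions $\epsilon$ with given endpoints form a convex set. We thus get maps $U_a\to V_{a'}$ and $V_a\to U_{a'}$ for $a'\geq a+c$, and all diagrams formed by these and the maps that increase $a$ commute.

Let $a_0\leq b-c$ and $a_1\geq b'+c$. If $V_{a_0}\to V_{a_1}$ were surjective then, for large $a$, the image of $U_{b'}\to V_{a_1}\to U_a$ would lie in the image of $V_{a_0}\to U_b\to U_a$. This contradicts $(*)$. The same argument applies to $R^\alpha$. If the spectrum is bounded then, for $|a|$ large, $V_a\to V_{a+2c}$ is an isomorphism by (iii), and it factors through $U_{a+c}$. So (v) follows from \eqref{U}.

\subsection*{Proof of (vi)}
We use the action of loops of Hamiltonian diffeomorphisms on Floer complexes \cite{Se}. Choose $H$ adapted to $R_0\Psi$, non-degenerate in the classes $z^j$ and $z^{j-1}$, and vanishing both near $r=1$ and for $t$ in an open arc $I'$ containing the closed arc $I=\operatorname{supp}\beta$. Let $\Phi_t$, $t\in\R$, be its flow. Let $\eta$ be a primitive of $\beta$ that is integer-valued outside $I+\Z$. Let $\chi:\R\to\R$ be non-decreasing, with $\chi(t+1)=\chi(t)+1$, constant on $I$ and equal to the identity outside $I'+\Z$. For $\sigma\in[0,1]$ put $\chi_\sigma(t)=\chi(t-\sigma)+\sigma$ and
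$$H^\sigma_t=\chi_\sigma'(t)\,H_{\chi_\sigma(t)},\qquad G^\sigma_t=H^\sigma_t+\beta(t-\sigma)\,r\ \geq H_t^\sigma .$$
Then $H^0=H^1=H$, and $G^0=G^1$ is adapted to $R_1\Psi$. The $1$-periodic loops
$$g^\sigma_t=\Phi_{\chi_\sigma(t)}\Phi_t^{-1},\qquad \hat g^\sigma_t=R_{\eta(t-\sigma)}\,g^\sigma_t\,R_{-\eta(t)}$$
transform $H^0$ into $H^\sigma$ and $G^0$ into $G^\sigma$ respectively. They are homogeneous for large $r$ and are rotations near $r=1$, so they preserve our class of Floer data. Transport the almost complex structures and the coefficients along them. By the homotopy argument, the continuation maps from $H^\sigma$ to $G^\sigma$ are then independent of $\sigma$ in homology.

At $\sigma=1$ both loops are constant, equal to the identity. So the resulting identifications multiply each generator by the holonomy along the trace of its base point. For an orbit $x$ of $H$ this trace is $\sigma\mapsto x(\chi_\sigma(0))$. It is contractible, since $\chi_\sigma(0)$ is a loop in $\R$. For an orbit $R_{\eta(t)}x(t)$ of $G^0$ the trace is $\sigma\mapsto R_{\eta(-\sigma)}x(\chi_\sigma(0))$, which represents $z^{-1}$. The continuation map therefore equals $z^{\pm1}$ times itself. This completes the proof of Proposition \ref{package}.

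\section{Periodic flat translated chains}\label{chains}

Consider a sequence $(\phi_0,\dots,\phi_{k-1})$, and choose contact isotopies $\phi_{i,t}$ from the identity to $\phi_i$. The \textit{action} of a flat translated chain is $\sum t_i\in\R/\Z$. It is multiplied by $l$ when the chain is repeated $l$ times. Take $d=k-1$, put $\theta_0=0$, and let $\Psi$ be the family
$$\psi_{\theta,t}=\phi^\theta_{k-1,t}\cdots\phi^\theta_{0,t},\qquad\text{where}\quad\phi^\theta_{i,t}=R_{-\theta_i}\,\phi_{i,t}\,R_{\theta_i}.$$

\begin{lemma}\label{crit}
Each critical point $(q,\theta)$ of $R_a\Psi$ gives a flat translated chain of action $a$. This chain determines $(q,\theta)$ and $a$ modulo $1$. In case \textup{(b)} it determines $a$.
\end{lemma}

\begin{proof}
Put $q_0=q$, $q_{i+1}=\phi_{i,1}^\theta(q_i)$ and $p_i=R_{\theta_i}(q_i)$. Then $p_{i+1}=R_{t_i}\phi_i(p_i)$, with $t_i=\theta_{i+1}-\theta_i$ for $i<k-1$ and $t_{k-1}=a-\theta_{k-1}$. The number $\alpha_0(\partial_{\theta_i}\psi_\theta(q))$ is a positive multiple of $e^{g_i(p_i)}-1$, so $g_i(p_i)=0$ for $i\geq1$. Since $q$ is a discriminant point we have $\sum g_i(p_i)=0$, so $g_0(p_0)=0$ as well. The chain determines the $t_i$ modulo $1$, because the circle action is free. Finally, changing $a$ by an integer changes the class of the loop by the corresponding power of $z$.
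\end{proof}

The next lemma is the key step. Choose $\kappa\in(0,1)$ such that $\kappa<e^g$ everywhere for the conformal factor $g$ of each of the maps $\phi_i\phi_{i,\sigma}^{-1}$, $\sigma\in[0,1]$. The same $\kappa$ works for every repetition of the sequence.

\begin{lemma}\label{slide}
If $a$ and $a+1-\kappa$ are outside the spectrum of $\Psi$, then each of $1-z_1,\dots,1-z_d$ annihilates the map $\iota:V_a\to V_{a+1-\kappa}$.
\end{lemma}

\begin{proof}
Put $\delta=1-\kappa$ and fix $i\geq1$. For $\sigma,\tau\in[0,1]$ let $\Gamma^{\sigma,\tau}$ be the family
$$R_{-\delta\tau}\;\phi^\theta_{k-1,t}\cdots\phi^\theta_{i+1,t}\;R_{-\kappa\tau}\;\Big(\phi^\theta_{i,t}\,(\phi^\theta_{i,\sigma t})^{-1}\,R_\tau\,\phi^\theta_{i,\sigma t}\Big)\;\phi^\theta_{i-1,t}\cdots\phi^\theta_{0,t},$$
which equals the identity at $t=0$. Consider the deformation $D^\sigma:\tau\mapsto R_{a+\delta\tau}\Gamma^{\sigma,\tau}$. In its time-one map the only factor that depends on $\tau$ is $R_{-\kappa\tau}\,\chi R_\tau\chi^{-1}$, where $\chi=\phi^\theta_{i,1}(\phi^\theta_{i,\sigma})^{-1}$. The contact Hamiltonian of this factor takes values $e^g-\kappa$, where $g$ is the conformal factor of $\chi$. So $D^\sigma$ is positive.

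Put $e=\delta(e_{i+1}+\dots+e_d)$. Using $R_1=\id$ for the second equality, we have
$$\Gamma^{\sigma,0}=\Psi,\qquad\Gamma^{\sigma,1}=T_e\Psi,\qquad\Gamma^{1,\tau}=T_{\tau e}\Psi,\qquad\Gamma^{0,\tau}=T_{\tau(e+e_i)}\Psi .$$
By the first two equalities, $D^\sigma$ is a homotopy with fixed ends, so $D^0_*=D^1_*$.

For $v\in\R^d$ let $E^v$ be the deformation $\tau\mapsto R_{a+\delta\tau}T_{\tau v}\Psi$. By the last two equalities, $D^1=E^e$ and $D^0=E^{e+e_i}$. The deformation $E^v$ is positive exactly when $\delta+\alpha_0(\partial_v\psi_\theta)>0$ for all $\theta$. This is a convex condition on $v$, and it holds for $v=0$. So if $E^v$ is positive, property (ii) applied to the homotopy $E^{\lambda v}$ gives $E^v_*=T_v\,\iota$. We conclude that $T_e\,\iota=T_{e+e_i}\,\iota=T_e\,z_i\,\iota$.
\end{proof}

We also need an algebraic fact. It is an elementary case of the class inequality of Avramov, Buchweitz and Iyengar \cite{ABI}.

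\begin{lemma}\label{algebra}
Let $C$ be a differential $S$-module with a filtration $0=C_0\subset\dots\subset C_N=C$ such that each $H(C_l/C_{l-1})$ is free. Suppose that $H(C)$ is annihilated by a power of each $1-z_i$. If $N\leq d$ then $H(C)=0$.
\end{lemma}

\begin{proof}
Let $K_0=S$, and let $K_i$ be the tensor product of the complexes $S\to S[(1-z_l)^{-1}]$ for $l\leq i$. It is a bounded complex of flat modules. Its cohomology is concentrated in degree $i$, because the $1-z_l$ form a regular sequence. For every differential module $A$, the projections $K_i\to K_{i-1}$ induce natural maps $\pi_i:H(K_i\otimes A)\to H(K_{i-1}\otimes A)$.

If $H(A)$ is free then $A$ is quasi-isomorphic to $H(A)$, so $\pi_i=0$. By exactness, $\pi_i$ therefore sends a class that comes from $C_l$ to one that comes from $C_{l-1}$. Since $N\leq d$, the composition $\pi_1\cdots\pi_d:H(K_d\otimes C)\to H(C)$ is zero. On the other hand each $C[(1-z_i)^{-1}]$ is acyclic, so for $A=C$ every $\pi_i$ is an isomorphism.
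\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that a sequence has only finitely many geometrically distinct periodic flat translated chains. Replace it by a repetition whose order is a multiple of all their minimal periods. The new sequence has a finite number $N$ of flat translated chains, and every periodic chain is a repetition of one of these.

By Dirichlet's theorem there are arbitrarily large $l$ such that $l$ times each of the $N$ actions lies within $\kappa/3$ of $0\in\R/\Z$. Pass to the $l$-fold repetition, with $l$ so large that its length $k$ satisfies $d=k-1\geq N$. By Lemma \ref{crit}, the spectrum of $\Psi$ lies within $\kappa/3$ of $\Z$.

For $h\in\Z$ put $a_h=h+\kappa/2$. The interval $[a_h,a_h+1-\kappa]$ misses the spectrum, so $V_{a_h}\to V_{a_h+1-\kappa}$ is an isomorphism by (iii). By Lemma \ref{slide}, each $1-z_i$ annihilates $V_{a_h}$. Now apply (iii) to $[a_h,a_{h+1}]$, where there are at most $N$ critical points. The exact triangle shows that each $(1-z_i)^2$ annihilates $H(C)$, so $H(C)=0$ by Lemma \ref{algebra}. Thus all the maps $V_{a_h}\to V_{a_{h+1}}$ are isomorphisms, which contradicts (iv).

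For the last statement, suppose that in case (b) a sequence of length $k$ has at most $k$ flat translated chains. By Lemma \ref{crit}, the families $R_a\Psi$, $a\in\R$, have at most $k$ critical points in total. Apply (iii) with $a_0\ll0\ll a_1$. By (iv) and (v), the module $H(C)\cong V_{a_1}$ is non-zero and is annihilated by $1-z,1-z_1,\dots,1-z_{k-1}$. This contradicts Lemma \ref{algebra} for the ring $S[z^{\pm1}]$, which has $k$ variables.
\end{proof}

\section{Iterated translated points}\label{points}

In this section $d=0$, so a family is a single contact isotopy. The first lemma is essentially the formal argument of \cite[Section 3]{S}.

\begin{lemma}\label{formal}
If $\phi$ has finitely many iterated translated points, then there are a power $\psi$ of $\phi$ and a finite set $Q$ of discriminant points of $\psi$ that contains all the iterated translated points of $\psi$.
\end{lemma}

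\begin{proof}
The conformal factors $g_k$ of $\phi^k$ satisfy $g_{k+l}=g_k+g_l\circ\phi^k$. So if $q$ is a translated point of $\phi^k$ and of $\phi^{k+l}$, then $\phi^k(q)$ is a translated point of $\phi^l$. Suppose that $q$ is a translated point of $\phi^k$ for infinitely many $k$. The corresponding points $\phi^k(q)$ are iterated translated points, so two of them coincide, say $\phi^k(q)=\phi^{k+l}(q)$. Then $\phi^l(q)=q$ and $g_l(q)=g_{k+l}(q)-g_k(q)=0$. Let $Q$ be the set of these points $q$, and let $\psi=\phi^N$, where $N$ is a large common multiple of the corresponding integers $l$.
\end{proof}

In case (b) we use the following bound, which is uniform in the isotopy and in $j$. Write $\alpha=\alpha_0/f$ with $f>0$, and fix $c>1/\min f$.

\begin{lemma}\label{gap}
In case \textup{(b)}, let $\Psi$ be a contact isotopy whose time-one map has finitely many translated points with respect to $\alpha$. Suppose that the isotopies $R_a^\alpha\Psi$, $a\in\R$, have finitely many critical points in total in the class $z^j$. Then critical points occur at two distinct values of $a$ at distance at most $c$.
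\end{lemma}

\begin{proof}
Suppose not, and write $V_a=\HH(R^\alpha_a\Psi)$. Each component of the complement of the spectrum contains an interval $[a,a+c]$. Put $\Psi'=R^\alpha_a\Psi$. We can choose $a$ so that $R_1\Psi'$ is regular, since this excludes only countably many values.

The map $\HH(R_0\Psi')\to\HH(R^\alpha_c\Psi')$ is an isomorphism by (iii). Since $0<1<cf$, linear interpolation of the Hamiltonians shows that it factors through $\HH(R_1\Psi')$. By (vi), the element $1-z$ annihilates $\HH(R_0\Psi')$. The families $R_0\Psi'$ and $\Psi'$ differ by a reparametrization, which gives continuation maps in both directions with $\Theta=0$ for large $r$, so this module is $V_a$. By (iii), $1-z$ therefore annihilates $V_a$ for every $a$ outside the spectrum.

Now apply (iii) across a single point of the spectrum. The module $H(C)$ is free over $\F[z^{\pm1}]$ and is annihilated by $(1-z)^2$, so it vanishes. Hence all the maps $V_a\to V_{a'}$ are isomorphisms, which contradicts (iv).
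\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that there are finitely many iterated translated points. Take $\psi$ and $Q$ as in Lemma \ref{formal}, and a contact isotopy $\Psi$ from the identity to $\psi$. For $q\in Q$ let $\ell_q\in\pi_1(M,q)$ be the class of the loop traced by $q$.

\textit{Case} (a). After passing to the $m$-th power, all the $\ell_q$ are trivial. The spectrum of $\Psi$ then lies in $m\Z$, and each $R_a\Psi$ has finitely many critical points. Let $x$ generate $H^2(P;\F)$, and let $I(a)$ be the number of powers of $x$ that do not vanish on $X(R_a\Psi)$. By the Lusternik--Schnirelmann argument for isolated critical points, $I$ increases by at most $1$ at each multiple of $m$. So $I(A)-I(-A)\leq 2A/m+1$.

On the other hand, this number of powers does not decrease along positive deformations, and for the constant family it increases by $n$ at each multiple of $m$. The deformations in the proof of (iv) therefore give $I(A)-I(-A)\geq2nA/m-c'$, with $c'$ independent of $A$ and $\nu$. Since $n\geq2$, this is a contradiction for large $A$.

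\textit{Case} (b). For $q\in Q$ let $P_q=\{a\in\R: R^\alpha_a(q)=q\}$, a trivial or infinite cyclic group. Let $\gamma_q:P_q\to\pi_1(M,q)$ be the homomorphism given by the Reeb orbit of $q$. Since $z$ is central,
$$A_q=\{(k,j,a)\in\Z^2\times P_q:\ \ell_q^{\,k}=z^j\gamma_q(a)^{-1}\}$$
is a group. For $k\geq1$ let $\Psi_k$ be the $k$-fold iterate of $\Psi$. The critical points of $R_a^\alpha\Psi_k$ in the class $z^j$ are exactly the points $q\in Q$ with $(k,j,a)\in A_q$.

Let $B_q$ be the projection of $A_q$ to $\Z^2$. If $B_q$ has rank $2$, it contains some $(0,j)$ with $j\neq0$. Then $\gamma_q$ is injective, because $z$ has infinite order. So in this case $A_q$ is the graph of a homomorphism $a_q:B_q\to\R$.

Choose $(k_0,j_0)$, with $k_0\geq1$ and $j_0\geq2$, that belongs to all the $B_q$ of rank $2$ and lies outside the real span of each of the other $B_q$. For every $N\geq1$, the isotopies $R^\alpha_a\Psi_{Nk_0}$ then have finitely many critical points in total in the class $z^{Nj_0}$. They occur at the values $a=N\,a_q(k_0,j_0)$, where $B_q$ has rank $2$. For large $N$ any two distinct such values are more than $c$ apart. This contradicts Lemma \ref{gap}.
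\end{proof}

\end{document}
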